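\documentclass[a4paper,10pt,reqno]{elsarticle}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\rn}{\operatorname{rn}}
\newcommand{\drn}{\operatorname{drn}}
\newcommand{\T}{^{\mathsf T}}
\newcommand{\one}{\mathbf 1}

\begin{document}

\begin{frontmatter}

\title{Reconstruction Numbers of Vertex-Transitive Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the degree-associated reconstruction number of a vertex-transitive graph on $n\ge4$ vertices is at most $n/4+2$, with equality only for $2K_{n/4,n/4}$ and its complement. The bound holds for all walk-regular graphs and for every choice of cards. Vertex-primitive graphs and primitive distance-regular graphs are determined by any three cards, even without the degrees. In contrast, a vertex-transitive graph without twins may need linearly many cards.
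\end{abstract}

\end{frontmatter}

\section{Introduction}

A \emph{card} of a graph $G$ is a vertex-deleted subgraph $G-v$, taken up to isomorphism. Kelly \cite{Kelly} and Ulam \cite{Ulam} conjectured that a graph on $n\ge3$ vertices is determined by its $n$ cards. Usually far fewer cards suffice. The \emph{reconstruction number} $\rn(G)$ of Harary and Plantholt \cite{HP} is the least size of a multiset of cards of $G$ that occurs in no graph other than $G$. If each card comes with the degree of the deleted vertex, one obtains Ramachandran's \emph{degree-associated reconstruction number} $\drn(G)\le\rn(G)$ \cite{Ram}. Bollob\'as \cite{Bollobas} showed that almost every graph is determined by any three cards. At the other extreme, Ivanov \cite{Ivanov} recently found non-isomorphic graphs with the same degree sequence that share an arbitrarily large fraction of their cards.

All cards of a vertex-transitive graph are isomorphic, so there are no good cards to choose. The full deck determines such a graph because it shows that the graph is regular, but a few cards need not show this. Barrus and West \cite{BW} studied $\drn$ on this class, and the following is known.
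\begin{enumerate}
\item A $d$-regular graph on $n$ vertices has $\drn(G)\le\min\{d+2,\,n-d+1\}$ \cite{BW}.
\item A vertex-transitive graph that is neither complete nor edgeless has $\drn(G)\ge3$, and there is a sufficient condition for equality \cite{BW}.
\item Large values arise when each vertex is replaced by many twins \cite{BW}. In particular, $\drn(2K_{m,m})=m+2$ \cite{Ram,BW}.
\end{enumerate}
Thus the upper bound for vertex-transitive graphs was about $n/2$, while the best example gave $n/4+2$. The work of Barrus and West leaves two questions open for this class. Is $n/4+2$ the maximum? Are twins the only reason for $\drn$ to be large? We show that the answers are yes and no, respectively. We do not address the bound $n/4+2$ for arbitrary graphs, which would imply the Kelly--Ulam conjecture.

The proof turns the difference between two extensions of a card into an equation of the form $(A-\theta I)f=z$. Zinchenko \cite{Zin} used equations of this kind for graphs with two types of cards, and Ma and Yang \cite{MY} used them for tournaments whose cards are all isomorphic. In those papers the equations come from the degree classes. Here they come from the resolvent.

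\subsection{Organization of the paper}

A graph is \emph{walk-regular} if, for each $j$, the number of closed walks of length $j$ at a vertex does not depend on the vertex \cite{GM}. Vertex-transitive graphs and distance-regular graphs are walk-regular. We prove three theorems.

\begin{thm}\label{main}
Let $G$ be a walk-regular graph on $n\ge4$ vertices. Then any $\lfloor n/4\rfloor+2$ degree-associated cards determine $G$. In particular, $\drn(G)\le n/4+2$. If $G$ is vertex-transitive, then $\drn(G)=n/4+2$ if and only if $G$ or its complement is $2K_{n/4,n/4}$.
\end{thm}

\begin{thm}\label{prim}
Let $G$ be a vertex-primitive graph or a primitive distance-regular graph on at least three vertices. Then any three cards determine $G$. In particular, $\rn(G)=\drn(G)=3$ for every vertex-primitive graph that is neither complete nor edgeless.
\end{thm}

\begin{thm}\label{twinfree}
For every $m\ge2$ there is a vertex-transitive graph without twins that has $n=10m$ vertices and $\drn(G)\ge n/10+2$. Every vertex-transitive graph without twins on $n$ vertices has $\drn(G)\le\max\{3,\,n/6+2\}$.
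\end{thm}

Theorem \ref{prim} covers all primitive strongly regular graphs and all vertex-transitive graphs of odd prime order. We have not determined the best constant in Theorem \ref{twinfree}, which lies between $1/10$ and $1/6$.

In Section 2 we describe a graph that shares three or more cards with a walk-regular graph $G$. In Section 3 we derive identities for its resolvent, and in Section 4 we use them to construct a partition of $G$ into cells. Theorem \ref{prim} is proved in Section 5. In Section 6 we count the cells and prove Theorem \ref{main}. Section 7 treats graphs without twins.

\subsection{Preliminaries}

Graphs are finite and simple. We write $\phi(X)$ for the characteristic polynomial of a graph $X$, in the variable $t$. The indicator vector of a vertex $x$ is $e_x$, the all-ones vector is $\one$, and $\langle f,g\rangle=\sum_x f(x)g(x)$. Two vertices are \emph{twins} if every other vertex is adjacent to both of them or to neither.

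A graph is \emph{vertex-primitive} if its automorphism group is transitive and preserves only the two trivial partitions of the vertex set. A distance-regular graph is \emph{primitive} if, for each $i$ from $1$ to the diameter, the pairs of vertices at distance $i$ form a connected spanning graph.

Let $M$ be the adjacency matrix of $X$. We regard
$$
(tI-M)^{-1}=\sum_{j\ge0}M^j\,t^{-j-1}
$$
as a matrix over the field $\mathbb Q((1/t))$, and $O(t^{-j})$ denotes a series with no term of degree greater than $-j$. The off-diagonal entries of this matrix are $O(t^{-2})$. By Cramer's rule, its $(x,x)$ entry is $\phi(X-x)/\phi(X)$.

If $X$ is walk-regular, then every polynomial in $M$ has constant diagonal. In particular, this holds for the orthogonal projection onto any sum of eigenspaces. It also follows that $X$ is regular and that all its cards have the same characteristic polynomial.

\section{Extensions of common cards}

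Throughout, $G$ is a walk-regular graph of degree $d$ on $n$ vertices. An \emph{obstruction} for $G$ is a pair $(H,W)$ such that
\begin{enumerate}
\item[(i)] $H$ is a graph on a set $V$ of $n$ vertices, and $H\not\cong G$;
\item[(ii)] $W\subseteq V$ and $|W|\ge3$;
\item[(iii)] $H-w$ is isomorphic to a card of $G$ for every $w\in W$.
\end{enumerate}
The obstruction is \emph{balanced} if $|E(H)|=|E(G)|$. If some $k\ge3$ cards fail to determine $G$, then there is an obstruction with $|W|=k$. If some $k\ge3$ degree-associated cards fail to determine $G$, then there is a balanced one, because a card and the degree of the deleted vertex give the number of edges.

Fix an obstruction $(H,W)$, let $A$ be the adjacency matrix of $H$, and put
$$
m=|W|-1\ge2,\qquad z(x)=\deg_H(x)-d\quad(x\in V).
$$
For $w\in W$, let $G_w$ be the graph on $V$ obtained from $H-w$ by joining $w$ to the vertices that have degree $d-1$ in $H-w$. Let $A_w$ be its adjacency matrix.

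\begin{lem}\label{ext}
\leavevmode
\begin{enumerate}
\item[(a)] $G_w\cong G$ for every $w\in W$.
\item[(b)] The vector $z$ is nonzero, has entries in $\{-1,0,1\}$, and takes the constant value $\varepsilon=|E(H)|-|E(G)|$ on $W$.
\item[(c)] For every $w\in W$,
\begin{equation}\label{Aw}
A_w=A-e_wz\T-ze_w\T+2\varepsilon\,e_we_w\T .
\end{equation}
\item[(d)] Suppose that $\varepsilon=0$, and put $U=\{x:z(x)=1\}$ and $L=\{x:z(x)=-1\}$. Then $U$ and $L$ have the same size $c\ge1$. In $H$, every vertex of $W$ is adjacent to all of $U$ and to none of $L$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Since $G$ is $d$-regular, the neighbours of $v$ are exactly the vertices of degree $d-1$ in $G-v$. Hence any isomorphism $H-w\to G-v$ extends to an isomorphism $G_w\to G$.

(b) The graphs $H$ and $G_w$ differ only in pairs containing $w$, and $G_w$ is $d$-regular. Therefore
\begin{equation}\label{diff}
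z(x)=A(x,w)-A_w(x,w)\qquad(x\ne w),
\end{equation}
and $z(w)=|E(H)|-|E(G_w)|=\varepsilon$. Every vertex $x$ differs from some $w\in W$, so $z(x)\in\{-1,0,1\}$. If $z=0$, then $H=G_w\cong G$, contrary to (i).

(c) Off the diagonal this is \eqref{diff}. The $(w,w)$ entry of the right-hand side is $-2z(w)+2\varepsilon=0$, and the other diagonal entries are also zero.

(d) We have $\sum_x z(x)=2\varepsilon=0$ and $z\ne0$, so $|U|=|L|\ge1$. The sets $U$ and $L$ are disjoint from $W$, and the last assertion follows from \eqref{diff}.
\end{proof}

The obstruction is balanced exactly when $\varepsilon=0$. In that case we use $U$, $L$ and $c$ without further comment.

\section{Resolvent identities}

Put
$$
R=(tI-A)^{-1},\qquad \eta_x=(Rz)(x),\qquad \zeta=\langle z,Rz\rangle .
$$

\begin{lem}\label{res}
\leavevmode
\begin{enumerate}
\item[(a)] The series $r=R(w,w)$ and $\eta=\eta_w$ do not depend on $w\in W$.
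\item[(b)] Let $x\in V$ and $w,w'\in W$. If $R(x,w)\ne R(x,w')$, then
\begin{equation}\label{two}
(\zeta+2\varepsilon)\bigl(R(x,w)+R(x,w')\bigr)=2(1+\eta)\,\eta_x .
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
(a) We have $R(w,w)=\phi(H-w)/\phi(H)$, and all cards of $G$ have the same characteristic polynomial. So $r$ does not depend on $w$.

Let $Y$ be the $n\times2$ matrix with columns $e_w$ and $z$. By \eqref{Aw},
$$
tI-A_w=(tI-A)+YSY\T,\qquad
S=\begin{pmatrix}-2\varepsilon&1\\1&0\end{pmatrix}.
$$
Here $\det S=-1$, and
$$
N:=S^{-1}+Y\T RY=\begin{pmatrix}r&1+\eta_w\\1+\eta_w&\zeta+2\varepsilon\end{pmatrix}.
$$
The matrix determinant lemma gives
$$
\kappa:=\frac{\phi(G)}{\phi(H)}=\det S\cdot\det N=(1+\eta_w)^2-r(\zeta+2\varepsilon).
$$
Hence $(1+\eta_w)^2$ does not depend on $w$. Since $\eta_w=O(t^{-1})$, neither does $\eta_w$.

(b) By the Woodbury identity, $(tI-A_w)^{-1}=R-RYN^{-1}Y\T R$. Since $\det N=-\kappa$, the $(x,x)$ entry of this matrix is
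$$
R(x,x)+\frac1\kappa\Bigl((\zeta+2\varepsilon)R(x,w)^2-2(1+\eta)\,\eta_xR(x,w)+r\eta_x^2\Bigr).
$$
The graph $G_w$ is isomorphic to the walk-regular graph $G$, so this entry does not depend on $w$. Subtract the same expression for $w'$ and divide by $R(x,w)-R(x,w')$.
\end{proof}

\begin{lem}\label{offdiag}
The entry $R(w,w')$ is the same for all pairs of distinct vertices $w,w'\in W$. In particular, $W$ is a clique or an independent set in $H$.
\end{lem}

\begin{proof}
Let $x,w,w'$ be distinct vertices of $W$, and suppose that $R(x,w)\ne R(x,w')$. Then \eqref{two} holds with $\eta_x=\eta$.

If $\varepsilon\ne0$, then $\eta=\varepsilon t^{-1}+O(t^{-2})$. The right-hand side of \eqref{two} has leading term $2\varepsilon t^{-1}$, while the left-hand side is $O(t^{-2})$.

If $\varepsilon=0$, then $z(x)=0$ and $(Az)(x)=c$ by Lemma \ref{ext}(d), so $\eta=ct^{-2}+O(t^{-3})$. The right-hand side has leading term $2ct^{-2}$, while the left-hand side is $O(t^{-3})$ because $\zeta=O(t^{-1})$.

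Both cases are impossible. So any two pairs in $W$ with a common vertex give the same entry, and hence all pairs do. The coefficient of $t^{-2}$ in $R(w,w')$ is $A(w,w')$, which gives the last assertion.
\end{proof}

\begin{lem}\label{sep}
Let $\varepsilon=0$ and $w,w'\in W$. Suppose that a vertex $x\notin\{w,w'\}$ is adjacent in $H$ to exactly one of $w$ and $w'$. Then
$$
z(x)=0,\qquad (Az)(x)=0,\qquad (A^2z)(x)=c .
$$
\end{lem}

\begin{proof}
By Lemma \ref{ext}(d), $x\notin U\cup L$, so $z(x)=0$. The series $R(x,w)$ and $R(x,w')$ have different coefficients of $t^{-2}$, so \eqref{two} holds. Their sum is $t^{-2}+O(t^{-3})$, and $\zeta=2ct^{-1}+O(t^{-2})$. Thus the left-hand side of \eqref{two} is $2ct^{-3}+O(t^{-4})$. Since $\eta=O(t^{-2})$, the right-hand side is
$$
2(Az)(x)\,t^{-2}+2(A^2z)(x)\,t^{-3}+O(t^{-4}).
$$
It remains to compare coefficients.
\end{proof}

\section{The cell partition}

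For an eigenvalue $\theta$ of $A$, let $E_\theta$ be the orthogonal projection onto its eigenspace. By Lemmas \ref{res}(a) and \ref{offdiag}, the $W\times W$ submatrix of each power $A^j$ has constant diagonal and constant off-diagonal entries, and $A^jz$ is constant on $W$. Since $E_\theta$ is a polynomial in $A$, the same holds for $E_\theta$. Let $a_\theta$ and $b_\theta$ be its diagonal and off-diagonal entries on $W$, and put
$$
\Theta=\{\theta: a_\theta\ne b_\theta\}.
$$
For distinct $x,y\in W$, the vector $f=E_\theta(e_x-e_y)$ therefore satisfies
\begin{equation}\label{f}
\begin{gathered}
Af=\theta f,\qquad \langle z,f\rangle=0,\\
f(x)=-f(y)=a_\theta-b_\theta,\qquad f=0\ \text{ on }W\setminus\{x,y\}.
\end{gathered}
\end{equation}
Moreover, $\langle f,f\rangle=f(x)-f(y)=2(a_\theta-b_\theta)$, so $f=0$ unless $\theta\in\Theta$.

Now fix $w\in W$ and put $B=W\setminus\{w\}$, so that $|B|=m$. Let $P$ be the orthogonal projection onto the sum of those eigenspaces of $A_w$ whose eigenvalues are \emph{not} in $\Theta$.

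\begin{prop}\label{key}
\leavevmode
\begin{enumerate}
\item[(a)] $Pe_x=Pe_y$ for all $x,y\in B$.
\item[(b)] The vector $z-2\varepsilon e_w$ lies in the image of $P$.
\item[(c)] If $\varepsilon=0$, then $\one$ lies in the image of $P$.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{Aw} and \eqref{f}, each vector $f=E_\theta(e_x-e_y)$ with $x,y\in W$ distinct satisfies
\begin{equation}\label{star}
(A_w-\theta I)f=-f(w)\,(z-2\varepsilon e_w).
\end{equation}

(a) If $x,y\in B$ are distinct, then $f(w)=0$, so $A_wf=\theta f$. Hence
$$
e_x-e_y=\sum_{\theta\in\Theta}E_\theta(e_x-e_y)
$$
is a sum of eigenvectors of $A_w$ with eigenvalues in $\Theta$, and $P$ annihilates it.

(b) Let $\theta\in\Theta$, and take $x=w$ and $y\in B$. Then $f(w)\ne0$, so by \eqref{star} the vector $z-2\varepsilon e_w$ lies in the image of the symmetric matrix $A_w-\theta I$. It is therefore orthogonal to the $\theta$-eigenspace of $A_w$. This holds for every $\theta\in\Theta$, which proves (b).

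(c) Since $A_w\one=d\one$, it suffices to show that $d\notin\Theta$. Suppose otherwise, and take distinct $x,y\in B$. As in (a), the vector $f=E_d(e_x-e_y)$ satisfies $A_wf=df$, so it is constant on each component of the $d$-regular graph $G_w$. The vertices $x$ and $y$ have a common neighbour in $U$, so $f(x)=f(y)$. But $f(x)=-f(y)\ne0$ by \eqref{f}, a contradiction.
\end{proof}

The \emph{cells} are the classes of the equivalence relation $Pe_x=Pe_y$ on $V$.

\begin{lem}\label{cells}
\leavevmode
\begin{enumerate}
\item[(a)] The set $B$ is contained in one cell.
\item[(b)] Every vector in the image of $P$ is constant on each cell. This applies to $A_w^j(z-2\varepsilon e_w)$ for all $j\ge0$.
\item[(c)] The automorphisms of $G_w$ permute the cells. If $G$ is vertex-transitive, then all cells have the same size, which is at least $m$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) is Proposition \ref{key}(a). If $Ph=h$, then $h(x)=\langle h,Pe_x\rangle$. The image of $P$ is invariant under $A_w$, so (b) follows from Proposition \ref{key}(b). Finally, $P$ is a polynomial in $A_w$, so it commutes with the automorphisms of $G_w$. Together with (a), this gives (c).
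\end{proof}

\section{Primitive graphs}

\begin{proof}[Proof of Theorem \ref{prim}]
Suppose that three cards fail to determine $G$. Take an obstruction and form the cells of $G_w$.

The vector $z-2\varepsilon e_w$ is not constant. Indeed, if $\varepsilon=0$, then it takes both values $1$ and $-1$. If $\varepsilon\ne0$, then it equals $-\varepsilon$ at $w$ and $\varepsilon$ on $B$. By Lemma \ref{cells}, there are at least two cells, and one of them has at least $m\ge2$ vertices.

If $G$ is vertex-primitive, this contradicts Lemma \ref{cells}(c).

Let $G$ be a primitive distance-regular graph. Since $P$ is a polynomial in $A_w$, the entry $P(x,y)$ depends only on the distance between $x$ and $y$ in $G_w$ \cite{BCN}. Hence so does
$$
\|Pe_x-Pe_y\|^2=P(x,x)+P(y,y)-2P(x,y).
$$
Let $i\ge1$ be the distance between two distinct vertices of $B$. Then any two vertices at distance $i$ lie in the same cell. By primitivity there is only one cell, a contradiction.

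Thus any three cards determine $G$, and $\drn(G)\le\rn(G)\le3$. The last assertion follows from the bound $\drn(G)\ge3$ for vertex-transitive graphs that are neither complete nor edgeless \cite{BW}.
\end{proof}

\section{Counting the cells}

In this section the obstruction is balanced. Put $h=A_wz$. By \eqref{Aw} we have $h=Az-2c\,e_w$, and $Az$ equals $c$ on $W$. Therefore
\begin{equation}\label{h}
z=0\ \text{ on }W,\qquad h=c\ \text{ on }B,\qquad h(w)=-c .
\end{equation}
Both $z$ and $h$ are constant on cells. So $U$ and $L$ are unions of cells, and $B$ and $w$ lie in two further cells, which are distinct. For vertex-transitive graphs this already gives $n\ge4m$. The next proposition gives the same bound without using automorphisms.

\begin{prop}\label{four}
Every balanced obstruction for a walk-regular graph satisfies $n\ge4m$.
\end{prop}

\begin{proof}
Let $\rho$ be the rank of $P$. The diagonal of $P$ is constant, so its entries equal $\rho/n$. For $x,y\in B$ we have $P(x,y)=\langle Pe_x,Pe_y\rangle=\rho/n$. Hence, for $x\in B$,
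$$
\frac\rho n=P(x,x)=\sum_{y\in V}P(x,y)^2\ge m\Bigl(\frac\rho n\Bigr)^2 .
$$
The image of $P$ contains $\one$, $z$ and $h$, and these vectors are linearly independent by \eqref{h}. Thus $\rho\ge3$ and $n\ge\rho m$. If $\rho\ge4$, we are done.

Let $\rho=3$. Both $z$ and $h$ are orthogonal to $\one$, so their span is the orthogonal complement of $\one$ in the image of $P$. This plane is invariant under $A_w$, and $z$ is not an eigenvector. So $A_w$ has two distinct eigenvalues $\lambda_1,\lambda_2$ on it. Choose corresponding eigenvectors $\chi_1,\chi_2$ in the plane with $\langle\chi_i,\chi_i\rangle=n$.

The image of $P$ is a sum of whole eigenspaces of $A_w$. Hence the projection onto the $\lambda_i$-eigenspace is $\chi_i\chi_i\T/n$ if $\lambda_i\ne d$, and $(\one\one\T+\chi_i\chi_i\T)/n$ if $\lambda_i=d$. It has constant diagonal, so in both cases all entries of $\chi_i$ are $\pm1$.

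The vectors $\one,\chi_1,\chi_2$ are pairwise orthogonal. So for each choice of signs $s_1,s_2$, the number of vertices $x$ with $\chi_1(x)=s_1$ and $\chi_2(x)=s_2$ is
$$
\frac14\sum_{x\in V}\bigl(1+s_1\chi_1(x)\bigr)\bigl(1+s_2\chi_2(x)\bigr)=\frac n4 .
$$
By Lemma \ref{cells}, $\chi_1$ and $\chi_2$ are constant on $B$. Therefore $m\le n/4$.
\end{proof}

\begin{prop}\label{six}
Let $G$ be vertex-transitive, and let $(H,W)$ be a balanced obstruction. If some two vertices of $W$ are not twins in $H$, then $n\ge6m$.
\end{prop}

\begin{proof}
Call these vertices $w$ and $w'$, and form the cells of $G_w$. The two vertices have the same degree in $H$. So outside $\{w,w'\}$ there is a vertex $x_1$ adjacent to $w$ but not to $w'$, and a vertex $x_2$ adjacent to $w'$ but not to $w$.

By Lemma \ref{sep}, $z(x_i)=0$ and $h(x_i)=(Az)(x_i)=0$. Since $z(x_i)=0$ and $x_i\ne w$, the matrices $A_w$ and $A$ have the same row $x_i$. Hence
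$$
(A_wh)(x_i)=(A^2z)(x_i)-2c\,A(x_i,w)=
\begin{cases}-c,& i=1,\\ \phantom{-}c,& i=2.\end{cases}
$$
The vectors $z$, $h$ and $A_wh$ are constant on cells, and they take the following values.
\begin{center}
\begin{tabular}{lcccccc}
\hline
 & $U$ & $L$ & $B$ & $w$ & $x_1$ & $x_2$\\
\hline
$z$ & $1$ & $-1$ & $0$ & $0$ & $0$ & $0$\\
$h$ & & & $c$ & $-c$ & $0$ & $0$\\
$A_wh$ & & & & & $-c$ & $c$\\
\hline
\end{tabular}
\end{center}
So there are at least six cells. Each has at least $m$ vertices by Lemma \ref{cells}(c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $n\ge4$, we have $\lfloor n/4\rfloor+2\ge3$. If that many degree-associated cards failed to determine $G$, there would be a balanced obstruction with $m=\lfloor n/4\rfloor+1$. This contradicts Proposition \ref{four}.

Next we check the known extremal example. The graph $K_{q+1,q}\cup K_{q-1,q}$ is not regular and has as many edges as $2K_{q,q}$. Deleting any vertex from its part of size $q+1$ gives the card of $2K_{q,q}$. So $\drn(2K_{q,q})\ge q+2$, and equality holds by the first part. Complementation does not change $\drn$.

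Conversely, let $G$ be vertex-transitive with $\drn(G)=n/4+2$. If $n=4$, then $G$ is $2K_2$ or its complement, because complete and edgeless graphs have $\drn=1$. Let $n\ge8$. Then there is a balanced obstruction $(H,W)$ with $m=n/4$. By Lemma \ref{offdiag}, after complementing $G$ and $H$ if necessary, we may assume that $W$ is independent in $H$. By Proposition \ref{six}, the vertices of $W$ are pairwise twins in $H$.

Fix $w\in W$. There are at least four cells, each of size at least $n/4$. So there are exactly four, namely $U$, $L$, $B$ and the cell $C$ of $w$. Since $z=0$ on $B$, the vertices of $B$ have the same neighbourhoods in $G_w$ as in $H$. Thus $B$ is an independent set of twins in $G_w$. By Lemma \ref{cells}(c), so is every cell, and any two cells are joined either completely or not at all.

The cell $B$ is joined to $U$. It is not joined to $L$, and it is not joined to $C$ because $w\in C$. Hence $d=m$, every cell is joined to exactly one other cell, and $G\cong2K_{m,m}$.
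\end{proof}

\section{Graphs without twins}

Let $m\ge2$. We define a graph $\Gamma_m$ on the $10m$ vertices
$$
(i,s,j),\qquad i\in\mathbb Z_5,\quad s\in\{1,-1\},\quad j\in\{1,\dots,m\}.
$$
Let $C_i$ be the class of vertices with first coordinate $i$. The edges are of two kinds.
\begin{enumerate}
\item[(E1)] Distinct vertices $x\in C_i$ and $y\in C_{i'}$ are adjacent whenever $i-i'\in\{0,1,-1\}$.
\item[(E2)] Each vertex $(i,s,j)$ is adjacent to its \emph{partner} $(i+2s,-s,j)$.
\end{enumerate}
The edges of the second kind form a perfect matching, and none of them is of the first kind.

\begin{lem}\label{example}
\leavevmode
\begin{enumerate}
\item[(a)] $\Gamma_m$ is vertex-transitive.
\item[(b)] $\Gamma_m$ has no twins.
\item[(c)] $\drn(\Gamma_m)\ge m+2$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The maps $(i,s,j)\mapsto(i+1,s,j)$ and $(i,s,j)\mapsto(-i,-s,j)$ are automorphisms, and so is every permutation of the last coordinate. They generate a transitive group.

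(b) Let $x\ne y$. If $x$ and $y$ lie in the same class, then the partner of $x$ is adjacent to $x$ and not to $y$. Otherwise, there is a class $C_i$ that (E1) joins to the class of $x$ but not to the class of $y$. This class does not contain $y$. Since $|C_i|\ge4$, it contains a vertex other than $x$ and the partner of $y$. That vertex is adjacent to $x$ and not to $y$.

(c) The vertex $w=(0,-1,1)$ has its partner in $C_3$. Form $H$ from $\Gamma_m$ by deleting the $2m$ edges from $w$ to $C_4$ and adding the $2m$ edges from $w$ to $C_2$. Then $H$ has as many edges as $\Gamma_m$, it is not regular, and $H-w=\Gamma_m-w$.

The graph $H$ is also described by rule (E1), with $w$ moved from $C_0$ to $C_1$, together with the same matching. For each $j$, the vertex $w_j=(1,1,j)$ lies in $C_1$ and has its partner in $C_3$. So the permutation that exchanges $w$ with $w_j$ and also exchanges their partners is an automorphism of $H$. Hence the $m+1$ vertices $w,w_1,\dots,w_m$ all give the degree-associated card of $\Gamma_m$ at $w$. By (a), this is the only degree-associated card of $\Gamma_m$, so no $m+1$ such cards determine $\Gamma_m$.
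\end{proof}

\begin{proof}[Proof of Theorem \ref{twinfree}]
The first assertion is Lemma \ref{example}. For the second, let $G$ be vertex-transitive without twins, and suppose that $\drn(G)\ge4$. Then there is a balanced obstruction $(H,W)$ with $m=\drn(G)-2$.

Choose distinct $w_1,w_2,w_3\in W$. The vertices $w_1$ and $w_2$ are not twins in $G_{w_3}\cong G$. Since $z(w_1)=z(w_2)=0$, they have the same neighbourhoods in $H$ as in $G_{w_3}$, so they are not twins in $H$. Proposition \ref{six} now gives $n\ge6m$, that is, $\drn(G)\le n/6+2$.
\end{proof}

\end{document}
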